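\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rin}{\rho_{\mathrm{in}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sign}{sign}
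\DeclareMathOperator{\supp}{supp}

\title{A short convergence proof for deterministic particle schemes\\ for non-local conservation laws with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the two particle schemes of Radici and Stra converge to the unique entropy solution of a non-local conservation law with congestion. We keep their assumptions, which allow the interaction force to jump at the origin. The main theorem of their 2021 preprint also asserts an $L^1$ error of order $1/N$. That assertion is false, as we show with an explicit example. We prove all the other assertions, together with the error estimate of the optimal order $N^{-1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider, on $[0,\infty)\times\R$, the equation
\begin{equation}\label{eq:pde}
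\partial_t\rho+\partial_x\bigl(m(\rho)\,U[\rho]\bigr)=0,
\qquad m(\rho)=\rho v(\rho),\qquad U[\rho]=V-W'*\rho .
\end{equation}
The non-increasing function $v\ge0$ describes congestion, $V(t,x)$ is an external field and $W(t,x)$ is an interaction potential. Primes on fields and the convolution refer to the space variable. The initial datum $\rin$ is a compactly supported probability density in $BV(\R)$.

Particle approximations of \eqref{eq:pde} were shown to converge in \cite{DR15} for constant $V$ and $W=0$, in \cite{DS20} for variable $V$, and in \cite{DFR19} for smooth attractive $W$. Both terms are present in \cite{FT22} and in the work of Radici and Stra \cite{RS21,RS23}, whose setting we adopt.

Let $\X$ be the set of non-negative $\rho\in C([0,\infty);L^1(\R))$ that are bounded and have bounded support on each strip $[0,T]\times\R$. With $\sign0=0$ and $q(z,c)=\sign(z-c)(m(z)-m(c))$, put
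\[
\E(\rho;c,\phi)=\iint\Bigl\{\abs{\rho-c}\,\partial_t\phi+q(\rho,c)\,U[\rho]\,\partial_x\phi
-\sign(\rho-c)\,m(c)\,\partial_xU[\rho]\,\phi\Bigr\}\,dx\,dt .
\]

\begin{definition}[Entropy solution]\label{def:entropy}
We call $\rho\in\X$ an \emph{entropy solution} of \eqref{eq:pde} if $\E(\rho;c,\phi)\ge0$ for all $c\ge0$ and all non-negative $\phi\in C_c^\infty((0,\infty)\times\R)$.
\end{definition}

Our purpose is to prove the main theorem of \cite{RS21} by a much shorter argument. One of its assertions, the rate $1/N$, is false and has to be corrected; see Remark~\ref{rmk:rate}.

\subsection{Deterministic particle schemes}

Particles $x_0<\dots<x_N$ divide the line into $N$ bounded cells and two unbounded ones. They determine the density
\[
\bar\rho^N=\sum_{i=1}^N\rho_i\mathbf 1_{(x_{i-1},x_i)},\qquad
\rho_i=\frac1{N\ell_i},\qquad \ell_i=x_i-x_{i-1},\qquad \rho_0=\rho_{N+1}=0 .
\]
Each particle is slowed down by the density of the cell towards which it moves. Writing $U^\pm=\max\{\pm U,0\}$, the system is
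\begin{equation}\label{eq:ode}
x_i'=v(\rho_{i+1})\,U_i^+-v(\rho_i)\,U_i^-,\qquad i=0,\dots,N,
\end{equation}
where
\begin{align*}
U_i&=U[\bar\rho^N](t,x_i)&&\text{in the \emph{integrated} scheme},\\
U_i&=V(t,x_i)-\frac1N\sum_{j\ne i}W'(t,x_i-x_j)&&\text{in the \emph{sampled} scheme}.
\end{align*}
The initial positions are required to satisfy, for some $R_0,S_0,B_0>0$ independent of $N$,
\begin{equation}\label{eq:init}
\bar\rho^N(0)\le R_0,\quad \supp\bar\rho^N(0)\subseteq[-S_0,S_0],\quad
\TV(\bar\rho^N(0))\le B_0,\quad \bar\rho^N(0)\to\rin\text{ in }L^1(\R).
\end{equation}

We shall use twice the fact that averaging does not increase variation. If $f_i$ is the mean of $f$ over $(x_{i-1},x_i)$, then
\begin{equation}\label{eq:means}
\sum_{i=1}^{N-1}\abs{f_{i+1}-f_i}
\le\int_0^1\sum_{i=1}^{N-1}\abs{f(x_i+\theta\ell_{i+1})-f(x_{i-1}+\theta\ell_i)}\,d\theta
\le\TV_{[x_0,x_N]}(f).
\end{equation}
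The first use is to check that \eqref{eq:init} can be met. Cut the convex hull of $\supp\rin$ into $N$ cells of equal mass. Then $\rho_i$ is the mean of $\rin$ over the $i$-th cell, and the three bounds follow (add an empty interval at each end in \eqref{eq:means}). The $L^1$ error on the $i$-th cell is at most $\min\{2/N,\ell_i\TV_{(x_{i-1},x_i)}(\rin)\}$. Bounding this minimum by the geometric mean and applying Cauchy--Schwarz gives $\norm{\bar\rho^N(0)-\rin}_1\le2(S_0\TV(\rin)/N)^{1/2}$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass} hold, and let $\bar\rho^N$ be generated by either scheme from initial positions satisfying \eqref{eq:init}. Then \eqref{eq:pde} has exactly one entropy solution $\rho$ with $\rho(0)=\rin$, and $\bar\rho^N\to\rho$ in $C([0,T];L^1(\R))$ for every $T>0$. The solution belongs to
\[
L^\infty_\loc([0,\infty)\times\R)\cap BV_\loc([0,\infty)\times\R)\cap C([0,\infty);L^1(\R)),
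\]
and there are increasing functions $R,S,B,A,H$, independent of $N$, such that for all $t\ge0$
\begin{gather}
\rho(t)\le R(t),\qquad\supp\rho(t)\subseteq[-S(t),S(t)],\qquad\TV(\rho(t))\le B(t),\label{eq:bounds}\\
\norm{\rho(t)-\bar\rho^N(t)}_1\le\Bigl(\norm{\rin-\bar\rho^N(0)}_1+\frac{H(t)}{\sqrt N}\Bigr)e^{tA(t)}.\label{eq:rate}
\end{gather}
In general $N^{-1/2}$ cannot be replaced by any sequence that is $o(N^{-1/2})$.
\end{theorem}

The hypotheses are those of \cite{RS21}, with measurability in time made explicit.

\begin{assumptions}\label{ass}
The fields $V$ and $W'$ are measurable in $(t,x)$. There are non-decreasing functions $F,G,\lambda\colon[0,\infty)\to[0,\infty)$, with $\int_1^\infty dx/\lambda(x)=\infty$, such that the following hold for all $t\geq 0$ and $x>0$.
\begin{itemize}
\item[(A1)] The function $v\colon[0,\infty)\to[0,\infty)$ is non-increasing and locally Lipschitz.
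\item[(A2)] $V(t,\cdot)\in W^{2,1}_\loc(\R)$, and $\norm V_{W^{1,\infty}(-x,x)}$ and $\norm{V''}_{L^1(-x,x)}$ are at most $F(t)G(x)$.
\item[(A3)] $W(t,\cdot)$ is locally Lipschitz, and the distributional derivative of $W'$ is $W''\,dx+w(t)\delta_0$ with $\abs{w(t)}\le F(t)$. The function $W''$ is in $W^{1,1}_\loc$ of each of $(-\infty,0]$ and $[0,\infty)$, with derivative $W'''$. The norms $\norm{W'}_{L^\infty(-x,x)}$, $\norm{W''}_{L^\infty(-x,x)}$ and $\norm{W'''}_{L^1(-x,x)}$ are at most $F(t)G(x)$.
\item[(A4)] $V(t,x)^+$, $V(t,-x)^-$ and $\norm{W'}_{L^\infty(-2x,2x)}$ are at most $F(t)\lambda(x)$.
\item[(A5)] Either $\sign(y)W'(t,y)\le0$ for all $t$ and all $y$ near $0$, or $\int_1^\infty dz/(z^2v(z))=\infty$.
\end{itemize}
\end{assumptions}

\begin{remark}\label{rmk:rate}
The theorem in \cite{RS21} has $4H(t)/N$ in place of $H(t)/\sqrt N$, and Example~\ref{ex:rate} disproves that version. The argument given there carries an error $N^{-1}\norm{\partial_x\phi}_\infty$ through a doubling of variables, during which $\norm{\partial_x\phi}_\infty\to\infty$. The exponent $1/2$ and its sharpness were found by Marconi, Radici and Stra \cite{MRS25}.

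Every other assertion of \cite{RS21}'s theorem is contained in Theorem~\ref{thm:main}. The uniqueness proof in \cite{RS21} compares solutions that both satisfy \eqref{eq:bounds}. We need no variation bound on the competing solution, while the condition on its support cannot simply be dropped (Example~\ref{ex:support}).
\end{remark}

The shortest earlier route to the corrected theorem that we know combines the particle estimates of \cite{RS23}, reworked for the integrated scheme in \cite{RS26}, with the general stability theorem of \cite{MRS25}. We keep its plan of obtaining a Cauchy sequence from stability, which is already suggested in \cite{RS21}. Each of its three main steps becomes short.

\emph{Uniform bounds.} The jump of $W'$ contributes exactly the same velocity to both schemes, so the sampled field is a Lipschitz perturbation of size $1/N$ of the integrated one. Moreover, difference quotients of the field are cell means of a $BV$ function. Thus \eqref{eq:means} replaces the long estimates of second differences in \cite{RS21,RS26}, and the two schemes are treated at once. The sign properties of \eqref{eq:ode} come from those papers; we use them in the incremental form of Harten \cite{Har83}.

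\emph{Entropy inequality.} Interpolating the particle velocities turns this step into a single identity. This idea was used by \O rke \cite{Ork25} for local conservation laws, and we extend it to \eqref{eq:pde}.

\emph{Stability.} We double variables as in \cite{Kru70} and stop at a positive scale as in \cite{Kuz76,BP98}, with two different fields as in \cite{KR03,MRS25}. Since Gr\"onwall's lemma is needed in any case, every term can be estimated in absolute value. In contrast with \cite{MRS25}, we regularize neither the flux nor the entropy. Also, the estimate for quasi-entropy solutions in \cite{MRS25} is stated for fluxes whose $x$-derivative is Lipschitz in $x$, whereas we only need $\partial_xU\in BV$. This is exactly what Assumptions~\ref{ass} provide.

The references are given for credit only: the proofs use nothing beyond textbook analysis.

\subsection{Outline of the article}

Section~\ref{sec:apriori} contains the bounds on the particles. Section~\ref{sec:entropy} contains the entropy inequality, the stability estimate and the proof of Theorem~\ref{thm:main}. The two examples are in Section~\ref{sec:examples}.

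\section{Theoretical analysis}

Fix $T>0$; all times lie in $[0,T]$. The letter $C$ denotes constants that depend only on $T$, on the data in Assumptions~\ref{ass} and \eqref{eq:init}, and on the bounds $L,R,S,B$ in the statement at hand. They never depend on $N$, and can be taken increasing in $T$. We write $\bar\rho$ for $\bar\rho^N$ when $N$ is fixed.

\subsection{A priori estimates}\label{sec:apriori}

\begin{lemma}[Velocity fields]\label{lem:field}
Let $J=[-L,L]$.
\begin{itemize}
\item[(i)] If $\rho,\sigma\in L^1(\R)$ vanish outside $J$, then $\partial_xU[\rho]=a[\rho]-w\rho$ with $a[\rho]=V'-W''*\rho$, and
\begin{gather*}
\norm{U[\rho]}_{L^\infty(J)}+\norm{a[\rho]}_{L^\infty(J)}+\TV_J(a[\rho])\le C(1+\norm\rho_1),\\
\norm{U[\rho]-U[\sigma]}_{W^{1,1}(J)}\le C\norm{\rho-\sigma}_1 .
\end{gather*}
\item[(ii)] If the particles lie in $J$, then in both schemes $U_i=U[\bar\rho](x_i)+r(x_i)$, for a function $r$ supported in $[-L-1,L+1]$ with $\norm r_{W^{1,\infty}(\R)}\le C/N$.
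\end{itemize}
\end{lemma}

\begin{proof}
Write $W'=\frac w2\sign+K$, so that $K$ is locally Lipschitz and $K'=W''$. By (A2) and (A3), the functions $V,V',K,K'$ have supremum and total variation at most $C$ on $[-2L-1,2L+1]$; note that the jump of $K'$ at $0$ is at most $2\sup\abs{K'}$. Then (i) follows from Young's convolution inequality.

For the integrated scheme take $r=0$. For the sampled one, we have
\begin{equation}\label{eq:sign}
\frac1N\sum_{j\ne i}\sign(x_i-x_j)=\frac{2i-N}N=(\sign*\bar\rho)(x_i).
\end{equation}
Hence only $K$ contributes to $U_i-U[\bar\rho](x_i)$, which is the value at $x_i$ of
\[
\tilde r(x)=(K*\bar\rho)(x)-\frac1N\sum_{j=1}^NK(x-x_j)+\frac{K(0)-K(x-x_0)}N .
\]
Each cell has mass $1/N$. So, for $f=K$ or $f=K'$ and almost every $x\in[-L-1,L+1]$,
\[
\Bigl|(f*\bar\rho)(x)-\frac1N\sum_{j=1}^Nf(x-x_j)\Bigr|\le\frac1N\TV_{[x-x_N,\,x-x_0]}(f)\le\frac CN .
\]
Thus $\abs{\tilde r}+\abs{\tilde r'}\le C/N$ there, and we take $r(x)=\tilde r(x)\min\{1,(L+1-\abs x)^+\}$.
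\end{proof}

From now on we use \eqref{eq:ode} in the following form, valid for every $c\ge0$:
\begin{equation}\label{eq:key}
x_i'-v(c)U_i=U_i^+\bigl(v(\rho_{i+1})-v(c)\bigr)+U_i^-\bigl(v(c)-v(\rho_i)\bigr).
\end{equation}
We also write $\Delta_i=\rho_{i+1}-\rho_i$, so that $\TV(\bar\rho)=\sum_{i=0}^N\abs{\Delta_i}$.

\begin{proposition}[Uniform bounds]\label{prop:bounds}
Each scheme has a unique global solution with ordered particles. Its density $\bar\rho^N$ belongs to $\X$ and satisfies \eqref{eq:bounds}, with $R,S,B$ independent of $N$.
\end{proposition}

\begin{proof}
By \eqref{eq:sign} and the formula $(K*\bar\rho)(x_i)=\frac1N\sum_j\int_0^1K(x_i-x_{j-1}-\theta\ell_j)\,d\theta$, the right-hand side of \eqref{eq:ode} is locally bounded and locally Lipschitz on $\{x_0<\dots<x_N\}$, uniformly for $t\le T$. Carath\'eodory's theorem gives a unique maximal solution, which is locally Lipschitz in time. The bounds below exclude escape and collisions, so this solution is global. Time derivatives are understood almost everywhere.

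\emph{Support.} Let $\xi=\max\{S_0,x_N,-x_0\}$. Since $x_N'\le v(0)U_N^+$ and $-x_0'\le v(0)U_0^-$, assumption (A4) gives $\xi'\le C\lambda(\xi)$. Hence $\int_{S_0}^{\xi(t)}dy/(1+\lambda(y))\le Ct$. As $\lambda$ is monotone, $1/(1+\lambda)$ is not integrable at infinity, so $\xi\le S(T)$ for a constant $S(T)$. We may now use Lemma~\ref{lem:field} with $L=S(T)$.

\emph{Equation for the densities.} Let $a_i$ be the mean of $a[\bar\rho]+r'$ over the $i$-th cell. By Lemma~\ref{lem:field} and \eqref{eq:means},
\begin{equation}\label{eq:ai}
\frac{U_i-U_{i-1}}{\ell_i}=a_i-w\rho_i,\qquad\abs{a_i}\le C,\qquad
\sum_{i=1}^{N-1}\abs{a_{i+1}-a_i}\le\TV_J(a[\bar\rho])+2N\norm{r'}_\infty\le C .
\end{equation}
Taking $c=\rho_i$ in \eqref{eq:key} at the two ends of the cell gives
\begin{equation}\label{eq:ends}
\begin{aligned}
x_i'-v(\rho_i)U_i&=U_i^+\bigl(v(\rho_{i+1})-v(\rho_i)\bigr),\\
x_{i-1}'-v(\rho_i)U_{i-1}&=U_{i-1}^-\bigl(v(\rho_i)-v(\rho_{i-1})\bigr).
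\end{aligned}
\end{equation}
Insert these in $\rho_i'=-N\rho_i^2(x_i'-x_{i-1}')$. Because $v$ is non-increasing, the result has the form
\begin{equation}\label{eq:incr}
\rho_i'=\alpha_i\Delta_i-\beta_i\Delta_{i-1}+g_i,\qquad\alpha_i,\beta_i\ge0,\qquad g_i=m(\rho_i)(w\rho_i-a_i).
\end{equation}
This also holds for $i=0$ and $i=N+1$, if we set $\alpha_i=\beta_i=0$ there and $a_0=a_1$, $a_{N+1}=a_N$.

\emph{Density.} At an index where $\rho_i$ is maximal we have $\Delta_i\le0\le\Delta_{i-1}$. So $z=\max_i\rho_i$ satisfies $z'\le(C+w^+z)\,m(z)$. Under the first alternative in (A5) we have $w\le0$, and therefore $z'\le Cz$. Under the second, $z$ stays below the solution of the locally Lipschitz equation $y'=C(1+y)m(y)$ with $y(0)=R_0$. This solution does not blow up, because $(1+y)m(y)\le2y^2v(y)$ for $y\ge1$. In both cases $z\le R(T)$ for a constant $R(T)$.

\emph{Total variation.} From \eqref{eq:incr} we get, for $0\le i\le N$,
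\[
\abs{\Delta_i}'\le\bigl(\alpha_{i+1}\abs{\Delta_{i+1}}-\alpha_i\abs{\Delta_i}\bigr)
+\bigl(\beta_i\abs{\Delta_{i-1}}-\beta_{i+1}\abs{\Delta_i}\bigr)+\abs{g_{i+1}-g_i}.
\]
The brackets telescope to zero when summed over $i$. As $\rho_i$ and $a_i$ are bounded, $\abs{g_{i+1}-g_i}\le C(\abs{\Delta_i}+\abs{a_{i+1}-a_i})$. By \eqref{eq:ai} we obtain $\frac d{dt}\TV(\bar\rho)\le C(\TV(\bar\rho)+1)$, and Gr\"onwall's lemma gives $B(T)$.
\end{proof}

\subsection{Existence, uniqueness and convergence to the entropy solution}\label{sec:entropy}

We use a variant of the quasi-entropy solutions of \cite{BP98,MRS25}. Given $\eta\ge0$, we call $\rho\in\X$ an \emph{$\eta$-solution} on $[0,T]$ if there is a measurable $h\ge0$, with $\norm{h(t)}_1\le\eta$ for almost every $t$, such that
\begin{equation}\label{eq:quasi}
\E(\rho;c,\phi)\ge-(1+c)\iint h\,(\phi+\abs{\partial_x\phi})\,dx\,dt
\end{equation}
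for all $c\ge0$ and all non-negative $\phi\in C_c^\infty((0,T)\times\R)$. Entropy solutions are $0$-solutions. The theorem follows from the next two statements.

\begin{proposition}[Discrete entropy inequality]\label{prop:entropy}
In both schemes, $\bar\rho^N$ is a $(C/N)$-solution on $[0,T]$.
\end{proposition}

\begin{proposition}[Stability]\label{prop:stab}
Let $\rho$ and $\sigma$ be $\eta$-solutions on $[0,T]$, both bounded by $R$ and supported in $[-S,S]$ on this time interval. Suppose that $\TV(\rho(t))\le B$ for $t\le T$. Then, for all $t\le T$ and $\eps\in(0,1]$,
\[
\norm{\rho(t)-\sigma(t)}_1\le\Bigl(\norm{\rho(0)-\sigma(0)}_1+C\Bigl(\eps+\frac\eta\eps\Bigr)\Bigr)e^{Ct},
\]
where $C$ is independent of $\eps$ and $\eta$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $u(t,\cdot)$ take the value $x_i'(t)$ at $x_i(t)$, be affine between consecutive particles, and be constant outside $[x_0,x_N]$. Then $\rho_i'=-\rho_i\,\partial_xu$ in every cell, including the two unbounded ones. Let $\tilde U=U[\bar\rho]+r$, which is locally Lipschitz in $x$ and equals $U_i$ at $x_i$. Put $s=\sign(\bar\rho-c)$ and $s_i=\sign(\rho_i-c)$. We claim that, as distributions,
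\begin{equation}\label{eq:identity}
\partial_t\abs{\bar\rho-c}+\partial_x\bigl[s\,(\bar\rho u-m(c)\tilde U)\bigr]+s\,m(c)\,\partial_x\tilde U
=c\sum_{i=0}^N(s_{i+1}-s_i)\bigl(x_i'-v(c)U_i\bigr)\,\delta_{x_i(t)} .
\end{equation}
Inside a cell, $\abs{\rho_i-c}'=s_i\rho_i'$ for almost every $t$, so the left-hand side equals $s_i(\rho_i'+\rho_i\partial_xu)=0$. On the curve $x=x_i(t)$, the coefficient of the Dirac mass is the jump of
\[
-x_i'\,s\,(\bar\rho-c)+s\,(\bar\rho\,x_i'-m(c)U_i)=c\,s\,(x_i'-v(c)U_i).
\]
This proves \eqref{eq:identity}.

The right-hand side of \eqref{eq:identity} is non-positive. Indeed, if $s_{i+1}>s_i$, then $\rho_i\le c\le\rho_{i+1}$ and both terms on the right of \eqref{eq:key} are non-positive. If $s_{i+1}<s_i$, both are non-negative. Testing with $\phi\ge0$ therefore gives
\[
\E(\bar\rho;c,\phi)+\iint s\,\bigl[e\,\partial_x\phi-m(c)\,\partial_x(r\phi)\bigr]\,dx\,dt\ge0,
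\qquad e=\bar\rho\,\bigl(u-v(\bar\rho)U[\bar\rho]\bigr).
\]
Since $m(c)\le c\,v(0)$, we get \eqref{eq:quasi} with $h=\abs e+v(0)(\abs r+\abs{r'})$.

By Lemma~\ref{lem:field}(ii) it remains to estimate $e$. In the $i$-th cell, $u$ is a convex combination of $x_{i-1}'$ and $x_i'$. So \eqref{eq:ends}, Lemma~\ref{lem:field} and Proposition~\ref{prop:bounds} give
\[
\abs{u-v(\rho_i)U[\bar\rho]}\le C\bigl(\abs{\Delta_{i-1}}+\abs{\Delta_i}+\ell_i+1/N\bigr)
\]
in that cell. Each cell has mass $1/N$, whence $\norm{e(t)}_1\le\frac CN(2B(T)+2S(T)+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Let $J=[-S-1,S+1]$, and let $\omega_\eps=\eps^{-1}\omega(\cdot/\eps)$ be a standard mollifier supported in $[-\eps,\eps]$. For two times $t$ and $\tau$, abbreviate $\rho=\rho(t,x)$, $\sigma=\sigma(\tau,y)$, $P=U[\rho](t,\cdot)$ and $Q=U[\sigma](\tau,\cdot)$. Define
\begin{align*}
E(t,\tau)&=\iint\abs{\rho-\sigma}\,\omega_\eps(x-y)\,dx\,dy,\\
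\Gamma(t,\tau)&=\iint\Bigl\{q(\rho,\sigma)\bigl(P(x)-Q(y)\bigr)\,\omega_\eps'(x-y)\\
&\qquad\qquad+\sign(\rho-\sigma)\bigl(m(\rho)Q'(y)-m(\sigma)P'(x)\bigr)\,\omega_\eps(x-y)\Bigr\}\,dx\,dy .
\end{align*}
The integrands vanish outside $J\times J$.

Take $0\le\theta\in C_c^\infty(0,T)$, a small $\kappa>0$, and $\phi=\theta(t)\,\omega_\kappa(t-\tau)\,\omega_\eps(x-y)$. Apply \eqref{eq:quasi} to $\rho$ with $c=\sigma(\tau,y)$ and integrate in $(\tau,y)$. Do the same with the roles exchanged, and add. Since $q$ is symmetric, $\partial_y\phi=-\partial_x\phi$ and $\norm{\omega_\eps}_1+\norm{\omega_\eps'}_1\le C/\eps$, we find
\begin{equation}\label{eq:doubled}
\iint\Bigl\{E(t,\tau)\,\theta'(t)+\Bigl(\Gamma(t,\tau)+\frac{C\eta}\eps\Bigr)\theta(t)\Bigr\}\,\omega_\kappa(t-\tau)\,dt\,d\tau\ge0 .
\end{equation}

To estimate $\Gamma$, split $P(x)-Q(y)=(P(x)-P(y))+(P-Q)(y)$. By Lemma~\ref{lem:field}(i), $\norm{P'}_{L^\infty(J)}+\TV_J(P')\le C$. Also $m$ is Lipschitz on $[0,R]$. Hence
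\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma\le{}&C\iint_{J\times J}\bigl(\abs{\rho-\sigma}+\abs{P'(x)-Q'(y)}\bigr)\,k(x-y)\,dx\,dy\\
&+\norm{P-Q}_{L^\infty(J)}\int_J\Bigl|\int_\R q(\rho,\sigma)\,\omega_\eps'(x-y)\,dx\Bigr|\,dy,
\end{split}
\end{equation}
where $k(z)=\omega_\eps(z)+\abs{z\,\omega_\eps'(z)}$ is supported in $[-\eps,\eps]$ and has mass independent of $\eps$. For the first line we use the inequality
\[
\iint_{J\times J}\abs{f(x)-g(y)}\,k(x-y)\,dx\,dy\le\norm k_1\bigl(\norm{f-g}_{L^1(J)}+\eps\TV_J(f)\bigr),
\]
which is obtained by inserting $f(y)$. In the second line we integrate by parts in $x$. The functions $q(\cdot,c)$ are uniformly Lipschitz on $[0,R]$, so the inner integral is at most $C\,(\omega_\eps*\abs{\partial_x\rho(t)})(y)$ in absolute value, and the outer one is at most $CB$. As $W^{1,1}(J)$ embeds in $L^\infty(J)$, we conclude that
\[
\Gamma(t,\tau)\le C\bigl(\eps+\norm{\rho(t)-\sigma(\tau)}_1+\norm{P-Q}_{W^{1,1}(J)}\bigr).
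\]
Write $D(t)=\norm{\rho(t)-\sigma(t)}_1$. By Lemma~\ref{lem:field}(i) again,
\[
\Gamma(t,\tau)\le C\bigl(\eps+D(t)+\norm{\sigma(t)-\sigma(\tau)}_1+\norm{U[\sigma](t)-U[\sigma](\tau)}_{W^{1,1}(J)}\bigr).
\]

Insert this in \eqref{eq:doubled} and let $\kappa\to0$. The last two terms disappear, because $\sigma$, $U[\sigma]$ and $\partial_xU[\sigma]$ belong to $L^1((0,T)\times J)$ and translations are continuous in $L^1$. Since $E$ is continuous, we obtain $\frac d{dt}E(t,t)\le C(D(t)+\eps+\eta/\eps)$ in the sense of distributions. Finally $\abs{E(t,t)-D(t)}\le\eps B$, so
\[
D(t)\le D(0)+C\Bigl(\eps+\frac\eta\eps\Bigr)+C\int_0^tD(\tau)\,d\tau,
\]
and Gr\"onwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Convergence and rate.} For $M\ge N$, both $\bar\rho^M$ and $\bar\rho^N$ are $(C/N)$-solutions with the bounds of Proposition~\ref{prop:bounds}. Proposition~\ref{prop:stab} with $\eps=N^{-1/2}$ gives
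\[
\norm{\bar\rho^M(t)-\bar\rho^N(t)}_1\le\bigl(\norm{\bar\rho^M(0)-\bar\rho^N(0)}_1+CN^{-1/2}\bigr)e^{Ct},\qquad t\le T .
\]
So $(\bar\rho^N)$ is a Cauchy sequence in $C([0,T];L^1(\R))$ for every $T$. Its limit $\rho$ has $\rho(0)=\rin$ and inherits \eqref{eq:bounds}; in particular $\rho\in\X$. Letting $M\to\infty$ gives \eqref{eq:rate}. Optimality is shown in Example~\ref{ex:rate}.

\emph{Entropy condition.} Fix $\phi$ and let $N\to\infty$ in \eqref{eq:quasi}. The right-hand side tends to zero. By Lemma~\ref{lem:field}(i), $U[\bar\rho^N]\to U[\rho]$ in $W^{1,1}_\loc(\R)$, uniformly for $t\le T$. The only discontinuous factor in $\E$ is $\sign(\bar\rho^N-c)\,m(c)$. It converges locally in measure if $c=0$ or if $\{\rho=c\}$ is a null set. Thus $\E(\rho;c,\phi)\ge0$ for all $c$ outside a countable subset of $(0,\infty)$.

For an exceptional $c$, we use the standard device of letting non-exceptional values $c'$ tend to $c$ from above and from below. The two pointwise limits of $\sign(\rho-c')$ have mean $\sign(\rho-c)$. By dominated convergence, $\E(\rho;c,\phi)$ is the mean of two non-negative numbers.

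\emph{Regularity.} The choices $c=0$ and $c>R(T)$ give the two inequalities in $\partial_t\rho+\partial_x(m(\rho)U[\rho])=0$. By \eqref{eq:bounds} and Lemma~\ref{lem:field}(i), the flux $m(\rho)U[\rho]$ has variation in $x$ bounded uniformly for $t\le T$. Hence $\partial_t\rho$, like $\partial_x\rho$, is a finite measure on $(0,T)\times\R$.

\emph{Uniqueness.} If $\sigma$ is another entropy solution with the same datum, apply Proposition~\ref{prop:stab} to $\rho$ and $\sigma$ with $\eta=0$, and let $\eps\to0$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example rests on a classical effect, the smearing of a contact discontinuity by an upwind scheme; compare \cite{TT95}.

\begin{example}[The rate $N^{-1/2}$ is optimal]\label{ex:rate}
Take
\[
V=1,\qquad W=0,\qquad v(z)=\min\{1,1/z\},\qquad\rin=2\cdot\mathbf 1_{(-1/2,0)} .
\]
Assumptions~\ref{ass} hold. With equally spaced particles we have $\bar\rho^N(0)=\rin$, and both schemes reduce to $x_i'=v(\rho_{i+1})$. Put $y_k=1/\rho_{N-k}$ for $0\le k<N$, and $y_{-1}=1$. As long as all $y_k\le1$, these quantities solve $y_k'=N(y_{k-1}-y_k)$ with $y_k(0)=1/2$. This linear system has the solution
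\[
y_k=1-\frac{p_k}2,\qquad p_k=e^{-Nt}\sum_{j=0}^k\frac{(Nt)^j}{j!}.
\]
Its values stay in $[1/2,1]$, so by uniqueness it describes the particles for all times.

Fix $t=1/2$. Then $p_k=\mathbb P(Z\le k)$, where $Z$ is a Poisson variable with mean and variance $\mu=N/2$. Let $d(z)$ be the distance from $z$ to $\{0,1,2\}$. Then
\[
I_N:=\int_\R d\bigl(\bar\rho^N(t,x)\bigr)\,dx=\frac1N\sum_{k=0}^{N-1}y_k\,d(1/y_k)
=\frac1N\sum_{k=0}^{N-1}\min\Bigl\{\frac{p_k}2,\,1-p_k\Bigr\}.
\]
By Chebyshev's inequality the $k$-th summand is at most $\min\{1,\mu/(k-\mu)^2\}$, so $I_N=O(N^{-1/2})$. Since $d$ is $1$-Lipschitz and $\bar\rho^N(t)\to\rho(t)$ in $L^1$, it follows that $d(\rho(t))=0$ almost everywhere.

On the other hand, for large $N$ the central limit theorem gives $1/4\le p_k\le7/8$ whenever $\mu\le k\le\mu+\sqrt\mu$. Each such summand is at least $1/8$. Therefore
\[
\norm{\rho(t)-\bar\rho^N(t)}_1\ge I_N\ge\frac{\sqrt{N/2}-1}{8N}
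\]
for all large $N$, although the initial error is zero. In particular, no estimate of order $1/N$ can hold.
\end{example}

\begin{example}[Uniqueness needs a condition at infinity]\label{ex:support}
Take $v=1$, $W=0$ and $V=-x^3$, which satisfy Assumptions~\ref{ass}, and a smooth datum. Then \eqref{eq:pde} is linear and has a classical solution $\rho\in\X$. For a non-zero $0\le g\in C_c^\infty(0,\infty)$, the function
\[
\sigma(t,x)=x^{-3}g\bigl(t-1/(2x^2)\bigr)\,\mathbf 1_{\{x>0\}}
\]
is a smooth solution in $C([0,\infty);L^1(\R))$ with $\sigma(0)=0$. It describes mass entering from infinity. Thus $\rho+\sigma$ is a second classical solution with the same datum. It satisfies the entropy inequalities and is bounded on each strip $[0,T]\times\R$, but its support is unbounded.
\end{example}

\end{document}
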